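\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\A}{{\bf A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cG}{{\cal G}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf Flops of Mukai Type and Ruan Cohomology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{125mm}
\vskip 0.4cm
\begin{center}{\bf Abstract}\end{center}
We introduce flops of Mukai type between projective manifolds. They include the twisted Mukai flops over any base and all flops that are holomorphic symplectic near the exceptional locus. Such a flop comes with a line bundle $M$, its twist. We prove that the quantum corrections vanish if and only if $c_1(M)$ is torsion, and that the two manifolds then have isomorphic rational cohomology rings and Ruan cohomology. If $c_1(M)=0$, they are symplectic deformation equivalent. If the flop is untwisted, their integral Chow rings are isomorphic as well.

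\vskip 0.4cm
{\bf AMS Classification:} Primary 14N35, Secondary 14E30, 53D45.
\end{minipage}
\end{center}

\section{Introduction}

Quantum cohomology is not functorial for ordinary maps, and Ruan \cite{R1} asked which transformations of manifolds it does respect. A first answer came from birational geometry: Li and Ruan \cite{LR} showed that flops of threefolds preserve it, after analytic continuation. In higher dimensions the natural setting is K-equivalence, that is, equality of the canonical divisors on a common resolution. K-equivalent projective manifolds have equal Betti numbers \cite{Ba,W}, but their cup products may differ. Wang \cite{W} conjectured that the closure of the graph, corrected by degenerate cycles, identifies their Chow motives. Ruan \cite{R2} conjectured that the cup products agree once they are corrected by the Gromov--Witten invariants of exceptional curves. The corrected ring is called Ruan cohomology.

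Hu and Zhang \cite{HZ} found flops that need no correction. For the Mukai flop of a $\PP^n$ with normal bundle $\Omega_{\PP^n}$, they proved that the cohomology rings are isomorphic and that the quantum corrections vanish. Lee, Lin and Wang \cite{LLW} extended this to a $\PP^n$-bundle $Z\to S$ with normal bundle $\Omega_{Z/S}$. They showed that the two manifolds are diffeomorphic and have the same Chow motives, Hodge structures and Gromov--Witten theory; see also \cite{FHP} for the integral motives. They also constructed twisted Mukai flops, in which the normal bundle is tensored with a line bundle from $S$. For birational compact hyperk\"ahler manifolds, Huybrechts \cite{Hu} proved deformation equivalence, and Riess \cite{Ri} proved in the projective case that the Chow rings are isomorphic. On the other hand, Fu and Wang \cite{FW} found that stratified Mukai flops of general projective manifolds can change the cup product, although their singularities are symplectic.

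So the local form of a flop does not decide whether the theorem of Hu and Zhang holds for it. We show that, in a class of flops with no restriction on the shape of the fibres, this is decided by one Chern class.

We work over $\C$, and neighbourhoods are taken in the classical topology. A {\bf flop} $f:X\dashrightarrow X'$ is a diagram
$$
X\stackrel{\pi}{\longrightarrow}Y\stackrel{\pi'}{\longleftarrow}X'
$$
of small birational morphisms, where $X,X'$ are projective manifolds of dimension $d$, and $Y$ is normal and projective with $K_Y$ Cartier. We require a $\pi$-ample line bundle $L$ whose transform is $\pi'$-anti-ample. The relative Picard number is arbitrary. Let $S$ be the reduced singular locus of $Y$. The exceptional loci are $Z=\pi^{-1}(S)$ and $Z'=\pi'^{-1}(S)$. A class $\kappa\in H^1(T_X)$ and a holomorphic 2-form $\sigma$ have a contraction $\kappa\hook\sigma\in H^1(\Omega^1_X)$.

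\head{Definition} Let $M$ be a holomorphic line bundle on $S$. The flop is {\bf of Mukai type with twist $M$} if there are open sets $Y_i\subset Y$ covering $S$, frames $m_i$ of $M$ on $S\cap Y_i$, and, on $U_i=\pi^{-1}(Y_i)$, holomorphic 2-forms $\sigma_i$ and classes $\kappa_i\in H^1(U_i,T_X)$, such that
\begin{equation}\label{def}
\kappa_i\hook\sigma_j=\frac{m_i}{m_j}(y)\,c_1(L)\quad\mbox{on }\pi^{-1}(y),\qquad y\in S\cap Y_i\cap Y_j.
\end{equation}
This means equality in $H^1(F,\Omega^1_F)$ after pull-back to every projective manifold $F$ mapping to $\pi^{-1}(y)$. The flop is {\bf untwisted} if the $\kappa_i$ come from one global section of $R^1\pi_*T_X$; then $M$ is trivial.

\medskip
The forms $\sigma_i$ need not be closed or nondegenerate, and they need not agree on overlaps. Examples are given in Section 2. Our main result is the following.

\head{Theorem 1.1} {\it Let $f:X\dashrightarrow X'$ be a flop of Mukai type with twist $M$. There is an integral cycle $\Gamma$, the sum of the closure of the graph of $f$ and a cycle on $Z\times_SZ'$, with the following properties.
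\begin{enumerate}
\item[(1)] The quantum corrections of $X$ vanish if and only if $c_1(M)\in H^2(S,\Z)$ is torsion. In that case those of $X'$ vanish too, and $\Gamma$ induces isomorphisms of the rational cohomology rings and of Ruan cohomology.
\item[(2)] If $c_1(M)=0$, then $\Gamma$ is homologous to the graph of a diffeomorphism $\varphi:X\to X'$, which can be taken equal to $f$ outside any given neighbourhood of $Z$. For any K\"ahler forms $\omega$ on $X$ and $\omega'$ on $X'$, the forms $\omega$ and $\varphi^*\omega'$ are joined by a path of symplectic forms.
\item[(3)] If the flop is untwisted, then $\Gamma$ induces an isomorphism of the integral Chow motives and of the integral Chow rings.
\end{enumerate}}

In case (2), $X$ and $X'$ therefore have the same integral cohomology rings, Hodge structures and Chern classes, and the same Gromov--Witten invariants in every genus, with no analytic continuation. Part (1) shows that the hypothesis of (2) is necessary up to torsion. We do not decide when a diffeomorphism as in (2) exists if $c_1(M)$ is a nonzero torsion class.

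When there is a symplectic form near the exceptional locus, a common contraction need not be assumed.

\head{Theorem 1.2} {\it Let $f:X\dashrightarrow X'$ be a birational map of projective manifolds that restricts to an isomorphism $X\setminus Z\to X'\setminus Z'$, where $Z,Z'$ are closed algebraic subsets of codimension at least two. Suppose that some neighbourhood of $Z$ carries a holomorphic symplectic form. Then $f$ is a composite of untwisted flops of Mukai type. In particular $X$ and $X'$ are symplectic deformation equivalent and have isomorphic integral Chow rings.}

\medskip
As in \cite{Hu}, we want to deform $X$ in a direction $\kappa$ for which $\kappa\hook\sigma$ is ample, so that the exceptional curves disappear. But the local classes $\kappa_i$ need not come from a deformation of $X$. Our main step is to construct the deformation after pulling the flop back to an affine bundle over $Y$, using Jouanolou's device \cite{J}. The three parts of Theorem 1.1 then correspond to three kinds of sections of that bundle: multivalued, continuous and algebraic. The cycle $\Gamma$ is obtained by specializing a graph, as in \cite{Hu,FW,Ri}. Almost complex perturbations near exceptional curves were used for threefolds in \cite{Wi,LR}. The necessity in (1) uses the cosections of Kiem and Li \cite{KL}, and Theorem 1.2 uses the twistor deformations of Kaledin \cite{Kal} and Namikawa \cite{N2}.

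Section 2 recalls Ruan cohomology and gives examples. Section 3 treats ordinary cohomology, Chow rings and the diffeomorphism; see Theorems 3.5 and 3.6. Section 4 treats the quantum corrections; see Theorems 4.1 and 4.3. Together these prove Theorem 1.1. Theorem 1.2 is proved in Section 5.

\section{Ruan Cohomology and Examples}

Call a nonzero class $\beta\in H_2(X,\Z)$ exceptional if it is represented by an effective curve contracted by $\pi$. Let $\Psi^X_\beta$ be the genus zero Gromov--Witten invariant, and put
\begin{equation}\label{qc}
\langle\alpha_1,\alpha_2,\alpha_3\rangle_{qc}=\sum_{\beta\ {\rm exceptional}}\Psi^X_\beta(\alpha_1,\alpha_2,\alpha_3)\,q^\beta .
\end{equation}

\head{Definition 2.1} (\cite{R2,HZ}) Write (\ref{qc}) in variables $q_i$ attached to a basis of exceptional classes, continue it to $q_i=-1$, and add the result to $\int_X\alpha_1\alpha_2\alpha_3$. The product on $H^*(X,\C)$ defined by this trilinear form and the Poincar\'e pairing gives the {\bf Ruan cohomology} $RH^*(X,\C)$. We say that the {\bf quantum corrections vanish} if all the series (\ref{qc}) are identically zero. Then $RH^*(X,\C)$ is the ordinary cohomology ring, for any choice of basis.

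\head{Cohomological Minimal Model Conjecture} (Ruan) K-equivalent projective manifolds have isomorphic Ruan cohomology.

\head{Example 2.2} {\it Twisted Mukai flops.} Suppose that $S$ is smooth, that $\psi=\pi|_Z:Z\to S$ is a $\PP^n$-bundle with $n\ge2$, and that $N=N_{Z/X}\cong\Omega_{Z/S}\otimes\psi^*M$. We check that the flop is of Mukai type with twist $M$, and is untwisted if $M$ is trivial.

Let $I$ be the ideal of $Z$. On a fibre $\PP^n$, the sheaf $I^k/I^{k+1}$ restricts to ${\rm Sym}^kT$, while $T_X$ and $\Omega^1_X$ have filtrations with quotients $\cO$, $T$ and $\Omega$. By Bott's theorem, ${\rm Sym}^kT\otimes E$ has no higher cohomology for $k\ge1$ and $E=\cO,T,\Omega$. The theorem on formal functions gives
$$
R^i\pi_*(I^kT_X)=R^i\pi_*(I^k\Omega^1_X)=0\qquad(i,k\ge1).
$$
Hence $R^1\pi_*T_X=R^1\psi_*N\cong M$, where we trivialize $R^1\psi_*\Omega_{Z/S}$ by $c_1(L)$. On a small Stein set $Y_i$, let $\kappa_i$ correspond to the frame $m_i$. The same vanishing shows that $\pi_*(I\Omega^1_X)\to\psi_*(N^*\otimes\Omega_{Z/S})$ is surjective. So the isomorphism $N\to\Omega_{Z/S}$ defined by $m_j$ lifts to a 1-form $\theta_j$ vanishing along $Z$. Put $\sigma_j=d\theta_j$. Along $Z$, the map $T_X\to\Omega_{Z/S}$ given by $\sigma_j$ is the projection to $N$ followed by that isomorphism. This proves (\ref{def}).

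\head{Example 2.3} {\it Symplectic singularities.} Suppose that $M$ is defined near $S$, and that a nondegenerate 2-form $\sigma_i\otimes m_i$ with values in $\pi^*M$ is given near $Z$. Define $\kappa_i$ by $\kappa_i\hook\sigma_i=c_1(L)$. Then (\ref{def}) holds.

More generally, suppose that a bivector $\Pi_i\otimes m_i^{-1}$ with values in $\pi^*M^{-1}$ is given near $Z$. Assume that each $U_i$ is the product of a manifold $W_i$ and a ball, and that $\Pi_i$ is the inverse of a nondegenerate 2-form $\sigma_i$ on $W_i$. Every fibre of $\pi$ in $U_i$ lies in a slice $W_i\times\{{\rm pt}\}$, so (\ref{def}) holds with $\kappa_i=\Pi_i(c_1(L))$. This allows the singularities of any small symplectic resolution, for instance those of the stratified Mukai flops.

In both cases, if $M$ is trivial near $S$ we can take $m_i=1$, and the $\kappa_i$ glue. As $R^1\pi_*T_X$ is supported on $S$, they give a global section, which is algebraic by GAGA. So the flop is untwisted.

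\section{Isomorphism of Ordinary Cohomology}

Throughout Sections 3 and 4, $f$ is a flop of Mukai type. The variety $Y$ has terminal Gorenstein singularities, and Kawamata--Viehweg vanishing gives
\begin{equation}\label{kv}
R^i\pi_*L^m=0\qquad(i>0,\ m\ge0).
\end{equation}
Replacing $L$ by a power and rescaling the $\sigma_i$, we assume that $\bigoplus_{m\ge0}\pi_*L^m$ is generated in degree one.

\subsection{Two lemmas on holomorphic 2-forms}

\head{Lemma 3.1} {\it The map $\pi$ is semismall, that is, $\dim X\times_YX=d$. Moreover $R^2\pi_*T_X=0$.}

\head{Proof} Let $E\subset X$ be an irreducible subvariety, and put $k=\dim E-\dim\pi(E)$. We must show that $k\le d-\dim E$. We may assume $k>0$, so that $\pi(E)\subset S$. Let $\tilde E\to E$ be a projective resolution and $y$ a general point of $\pi(E)$. Let $F$ be a component of the fibre of $\tilde E$ over $y$, with its map $g:F\to X$. Choose $i$ with $y\in Y_i$.

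Kebekus \cite{Ke} proved that reflexive differential forms on klt varieties have a functorial pull-back, even along maps into the singular locus. So an algebraic 2-form defined near $\pi^{-1}(y)$ pulls back on $\tilde E$, near $F$, to a form coming from the smooth locus of $\pi(E)$. The same holds for $\sigma_i$, which near the fibre is a combination of algebraic forms with holomorphic coefficients from $Y$. Thus the map $a:g^*T_X\to\Omega^1_F$ defined by $\sigma_i$ kills the tangent space of $E$ at a general point, and its generic rank is at most $d-\dim E$.

By (\ref{def}), the map $\Lambda^ka$ sends $(g^*\kappa_i)^k\in H^k(F,\Lambda^kg^*T_X)$ to $c_1(g^*L)^k\ne0$. So $a$ has generic rank $k$, and $\pi$ is semismall.

For a semismall map from a projective $d$-fold one has $R^q\pi_*\Omega^p_X=0$ whenever $p+q>d$ \cite[\S2.1]{dCM}. Apply this to $T_X=\Omega_X^{d-1}\otimes\pi^*\cO(-K_Y)$. \qed

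The next lemma is the semiregularity obstruction to deforming curves. We prove it because our forms need not be closed.

\head{Lemma 3.2} {\it Let $(R,{\mathfrak m})$ be a complete Noetherian local $\C$-algebra with residue field $\C$, let $t\in{\mathfrak m}$, and let $\cX$ be a projective $R$-scheme whose closed fibre is embedded in a complex manifold $U$. Let $U^{(1)}$ be a deformation of $U$ over $\C[t]/(t^2)$ with Kodaira--Spencer class $\kappa$. Suppose that for every $n$ the embedding extends to a map $\cX\otimes R/(t^2,{\mathfrak m}^n)\to U^{(1)}$ over $\C[t]/(t^2)$. Suppose also that $U$ has a holomorphic 2-form $\sigma$ with $\int_C\kappa\hook\sigma>0$ for every curve $C$ in the closed fibre. Then all fibres of $\cX$ over $\Spec R[1/t]$ are finite.}

\head{Proof} If not, there is a local homomorphism $R\to\C[[s]]$, not killing $t$, over whose generic point the fibre contains a curve. Apply semistable reduction and change the parameter so that $t=s^k$, $k\ge1$. We get a regular projective curve ${\cal C}$ over $\C[[s]]$, with connected reduced nodal special fibre $C_0$, and a map $g:{\cal C}\to\cX$ that is nonconstant on $C_0$. Write ${\cal C}_m$ for the subscheme $s^m=0$. Then $g$ induces a map ${\cal C}_{2k}\to U^{(1)}$.

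Choose local trivializations of $U^{(1)}$. They differ by a cocycle of vector fields $\xi_{ab}$ representing $\kappa$. They give local extensions $\tilde\sigma_a$ of $\sigma$ to absolute 2-forms on $U^{(1)}$, with
$$
\tilde\sigma_b-\tilde\sigma_a=t\,{\rm Lie}_{\xi_{ab}}\sigma+dt\wedge(\xi_{ab}\hook\sigma).
$$
Pull this back to ${\cal C}_{2k}$ and reduce modulo $s^k$. The sheaf $\Omega^2_{{\cal C}_{2k}}/(s^k)$ is $ds\wedge\omega$, where $\omega$ is the relative dualizing sheaf of ${\cal C}_k$. We find that $ks^{k-1}g^*(\xi_{ab}\hook\sigma)$ is a coboundary with values in $\omega$. But the map
$$
s^{k-1}:H^1(C_0,\omega_{C_0})=\C\longrightarrow H^1({\cal C}_k,\omega)=\C[s]/(s^k)
$$
is injective. Hence $\int_{C_0}g^*(\kappa\hook\sigma)=0$, a contradiction. \qed

\subsection{Deformation over an affine bundle}

Embed $Y$ in a projective space $P=\PP^N$. If $W$ and $T$ are schemes over $P$, we write $W_T=W\times_PT$.

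Let $Q_0$ be the smooth affine variety of idempotent matrices of size $N+1$ and rank one. It maps to $P$ by taking the image, and orthogonal projection defines a $C^\infty$ section $e_0:P\to Q_0$. Since $Q_0$ is the complement of a hyperplane subbundle in $P\times P^*$, the projective bundle theorem shows that the pull-back $\CH(W)\to\CH(W_{Q_0})$ of integral Chow groups is bijective.

Put $\cT=R^1\pi_*T_X$, and choose sections $\tau_1,\dots,\tau_u$ generating its pull-back to $Q_0$. Let
$$
p:Q=Q_0\times\A^u\longrightarrow P,\qquad \tilde\kappa=\sum a_l\tau_l\in H^0(Q,p^*\cT),
$$
where the $a_l$ are the coordinates on $\A^u$. The restriction of $\kappa\hook\sigma$ to $\pi^{-1}(y)$ depends only on the value of $\kappa$ in the fibre $\cT\otimes\C(y)$. Call $q\in Q$ {\bf good} if $p(q)\notin S$, or if there is a holomorphic 2-form $\sigma$ near $\pi^{-1}(p(q))$ with $\tilde\kappa(q)\hook\sigma=c_1(L)$ on that fibre.

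\head{Proposition 3.3} {\it There are a Zariski open set $Q^\circ\subset Q$ containing all good points, a quasi-affine variety $\cV$ with a smooth morphism $(\rho,t):\cV\to P\times\A^1$, a $P$-morphism $\iota:Q^\circ\to V:=\{t=0\}$, and projective morphisms $h:\cX\to\cV$, $h':\cX'\to\cV$, such that:
\begin{enumerate}
\item[(a)] $\cX$ and $\cX'$ are smooth over $\A^1$, with fibres $X_V$ and $X'_V$ over $t=0$;
\item[(b)] over $\cV\setminus S_V$, the maps $h$ and $h'$ are closed embeddings with the same image.
\end{enumerate}}

\head{Proof} {\it Step 1: a formal deformation.} The relative tangent bundle of $X_Q\to X$ is pulled back from the affine variety $Q$. By (\ref{kv}),
$$
H^i(X_Q,T_{X_Q})=H^0(Q,p^*R^i\pi_*T_X)\qquad(i\ge1).
$$
So $\tilde\kappa$ defines a first order deformation of $X_Q$. By Lemma 3.1 it extends to compatible deformations $X^{(n)}$ over $\C[t]/(t^{n+1})$. By (\ref{kv}), $L$ lifts compatibly to the $X^{(n)}$, and the rings $\bigoplus_{m\ge0}H^0(X^{(n)},L^m)$ are compatible flat deformations of
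$$
\bigoplus_{m\ge0}H^0(X_Q,L^m)=A[z_0,\dots,z_r]/(F_1,F_2,\dots).
$$
Here $A=\cO(Q)$, and the $F_j$ are homogeneous in $z$, some of degree zero. As $A$ is smooth, the $A$-algebra structure lifts compatibly, and so do the generators $z_i$.

Choose finitely many homogeneous generators $\sum_jr_{ij}F_j=0$ of the relations among the $F_j$. By flatness the equations and the relations lift to all orders. In the limit we obtain homogeneous polynomials $G_j,s_{ij}$ over $A[[t]]$, such that the $F_j+tG_j$ define the $X^{(n)}$ and
\begin{equation}\label{rel}
\sum_j(r_{ij}+ts_{ij})(F_j+tG_j)=0.
\end{equation}

{\it Step 2: a family of finite type.} The homomorphism $A[t]\to A[[t]]$ is regular. By Popescu's theorem \cite{P}, $A[[t]]$ is therefore a filtered colimit of smooth $A[t]$-algebras. So there is a smooth $A[t]$-algebra $B\to A[[t]]$ to which the coefficients of $G_j$ and $s_{ij}$ lift in such a way that (\ref{rel}) holds. Put $\cV=\Spec B$, and define $\cX\subset\cV\times\PP^r$ by the equations $F_j+tG_j=0$. The map $B/tB\to A$ is a section $\iota:Q\to V$ of the smooth morphism $V\to Q$.

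The fibre of $\cX$ over $t=0$ is $X_V$. Since $B/tB$ is flat over $A$, (\ref{rel}) shows that all relations among its equations lift. Hence $\cX\to\A^1$ is flat, and so smooth, along $X_V$. As $h$ is proper, we can shrink $\cV$ around $V$ to make it smooth everywhere. We also discard superfluous components, away from $\iota(Q)$, so that $\cV$, $V$, $\cX$ and $X_V$ are irreducible.

Modulo $t^2$, the smooth $A[t]$-algebra $B$ is a trivial deformation of the $A$-algebra $B/tB$. So the Kodaira--Spencer class of $\cX$ is the coboundary of the normal field of $X_V\subset V\times\PP^r$ given by the $G_j$ modulo $t$. Along $\iota$, this field restricts to the normal field of $X^{(1)}$. Hence the image of the Kodaira--Spencer class in $H^1(X_V,{\rm pr}_X^*T_X)$ restricts along $\iota$ to $\tilde\kappa$.

{\it Step 3: the curves disappear.} Let $\Sigma\subset\cV$ be the closed set over which $h$ has fibres of positive dimension. Then $\Sigma\cap V=S_V$. Let $q$ be a good point over $S$. Apply Lemma 3.2 to the completed local ring of $\cV$ at $\iota(q)$, with $\sigma$ pulled back to $X_V$. It shows that $\iota(q)$ is not in the closure of $\Sigma\setminus V$. Remove this closure from $\cV$, and let $Q^\circ=\iota^{-1}(\cV)$. Now $h$ is finite over $\cV\setminus S_V$.

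The sheaf $h_*\cO_\cX/(t)$ injects into $h_*\cO_{X_V}=\cO_{Y_V}$, onto which $\cO_V$ surjects. So these two sheaves are equal. By Nakayama's lemma, after shrinking $\cV$ around $V$, we have $h_*\cO_\cX=\cO_\cY$ for a normal closed subvariety $\cY\subset\cV$ with central fibre $Y_V$. The map $\cX\to\cY$ is an isomorphism outside $S_V$.

{\it Step 4: the flop of the family.} The map $\cX\to\cY$ is small, and by adjunction $K_\cX$ has degree zero on its contracted curves. Hence $\cY$ is terminal and Gorenstein. By \cite{BCHM}, the algebra $\bigoplus_{m\ge0}h_*\cO_\cX(-m)$ is finitely generated. Its Proj is a normal variety $\cX'$, small over $\cY$ and isomorphic to it outside $S_V$. Let $D\subset\cX'$ be the Cartier divisor $t=0$. By smallness it is reduced, irreducible and birational to $Y_V$.

The pair $(\cX',D)$ is crepant to $(\cX,X_V)$ and isomorphic to it in codimension one. So it is plt, and $D$ is normal \cite[5.51]{KM}. By adjunction $D\to Y_V$ is crepant, and so it is small, because $Y_V$ is terminal. It carries a relatively ample line bundle that agrees with a negative power of $L$ outside $S_V$. The same is true of $X'_V\to Y_V$, and this property determines a small modification. Hence $D=X'_V$. In particular $\cX'$ is smooth over $\A^1$. \qed

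We use Borel--Moore homology as follows. Let $W$ be projective over a smooth variety $T$, and embed $W$ in $T\times\PP^r$. Then $H^{BM}_*(W)$ is the cohomology of $T\times\PP^r$ with supports in $W$. So a continuous map $T'\to T$ from an oriented manifold induces a pull-back to $H^{BM}_*(W\times_TT')$. It is functorial, commutes with proper push-forward over $T$, and is compatible with the refined Gysin maps on Chow groups \cite[Ch.~19]{F}.

\head{Lemma 3.4} {\it Let $W$ be projective over $P$.
\begin{enumerate}
\item[(1)] If $c_1(M)$ is torsion, the pull-back $H_*(W,\Q)\to H^{BM}_*(W_{Q^\circ},\Q)$ is injective.
\item[(2)] If $c_1(M)=0$, then $Q^\circ\to P$ has a $C^\infty$ section.
\item[(3)] If the flop is untwisted, the pull-back $\CH(W)\to\CH(W_{Q^\circ})$ is injective.
\end{enumerate}}

\head{Proof} Locally on $S$ we can write $\kappa_i(y)=\sum_la_{il}(y)\tau_l(e_0(y))$ with continuous functions $a_{il}$. Glue the local maps $m_i\mapsto(a_{il})_l$ by a partition of unity. This gives a continuous, fibrewise linear map $a:M\to\C^u$. By (\ref{def}), for $v\in M_y$ and $y\in S\cap Y_j$,
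$$
\tilde\kappa(e_0(y),a(v))\hook\sigma_j=\frac{v}{m_j(y)}\,c_1(L)\quad\mbox{on }\pi^{-1}(y).
$$
So $(e_0(y),a(v))$ is good whenever $v\ne0$.

Suppose that $kc_1(M)=0$, and choose a continuous nowhere vanishing section of $M^k$. Applying $a$ to its $k$-th roots gives a continuous map $S\to\C^u/\mu_k$. Extend it to $P$, using a neighbourhood retraction onto $S$ and a cut-off function. Together with $e_0$, it defines a compact $\mu_k$-invariant set $\tilde P\subset Q^\circ$ with $\tilde P/\mu_k=P$.

On the quotient of a compact Hausdorff space by a finite group, the constant sheaf $\Q$ is a direct summand of the direct image of $\Q$. So pull-back from $P\times\PP^r$ to $\tilde P\times\PP^r$ is injective on rational cohomology with supports. It factors through $Q^\circ\times\PP^r$, which proves (1). If $k=1$, then $\tilde P$ is a continuous section, and a close smooth approximation proves (2).

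In the untwisted case, write the pull-back to $Q_0$ of the global section of $\cT$ as $\sum a_l\tau_l$ with $a_l\in\cO(Q_0)$. The graph of $(a_l)$ is a $P$-morphism $Q_0\to Q^\circ$. Since pull-back to $Q_0$ is injective on Chow groups, (3) follows. \qed

\subsection{The ring isomorphism}

Let $X_1,X_2$ be smooth varieties, proper over a smooth variety $T$. A class $\gamma\in\CH(X_1\times_TX_2)$ acts on one factor of a fibre product by
$$
\CH(W\times_TX_1)\longrightarrow\CH(W\times_TX_2),\qquad\alpha\longmapsto{\rm pr}_*\Delta_{X_1}^!(\alpha\times\gamma).
$$
Let $T'\to T$ be a morphism of smooth varieties such that the $X_i\times_TT'$ are smooth of the expected dimension. Then this operation commutes with refined pull-back to $T'$, since Gysin maps are functorial and commute with proper push-forward \cite[Ch.~6]{F}.

Let $\cG\subset\cX\times_\cV\cX'$ be the closure of the graph of the isomorphism over $t\ne0$. Pull back $[\cG]$ along $Q^\circ\to V\to\cV$. Pull-back from $P$ to $Q^\circ$ is surjective on Chow groups \cite[1.8, 1.9]{F}. So the result is the pull-back of a class
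$$
\Gamma\in\CH_d(X\times_YX').
$$
By Proposition 3.3(b), $\Gamma$ is the closure of the graph of $f$ plus a cycle on $Z\times_SZ'$.

\head{Theorem 3.5} {\it If $c_1(M)$ is torsion, $\Gamma$ induces a ring isomorphism $H^*(X,\Q)\to H^*(X',\Q)$. If the flop is untwisted, $\Gamma$ induces an isomorphism of integral Chow motives and a ring isomorphism $\CH^*(X)\to\CH^*(X')$.}

\head{Proof} Let $\delta_X$ be the small diagonal in $X\times_PX\times_PX$. Consider the following identities between classes on fibre products over $P$:
\begin{equation}\label{three}
\Gamma^t\circ\Gamma=\Delta_X,\qquad\Gamma\circ\Gamma^t=\Delta_{X'},\qquad(\Gamma\times\Gamma\times\Gamma)_*\delta_X=\delta_{X'}.
\end{equation}
Each left side is built from the operation above. The corresponding identities for $\cG$ hold over $t\ne0$, where $\cG$ is the graph of an isomorphism. So the differences of their two sides come from classes supported over $V$. These are killed by pull-back to $V$, which is a principal divisor. Hence (\ref{three}) holds after pull-back to $Q^\circ$.

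By Lemma 3.4, (\ref{three}) holds in rational homology in the first case, and in the integral Chow groups in the second. Push forward to the absolute products. The first two identities say that $\Gamma$ is invertible, with inverse $\Gamma^t$. The small diagonal, viewed as a correspondence from $X\times X$ to $X$, is the multiplication. So the third identity says that $\alpha'\cdot\beta'=\Gamma(\Gamma^t\alpha'\cdot\Gamma^t\beta')$ for all classes $\alpha',\beta'$ on $X'$. \qed

\subsection{The diffeomorphism}

\head{Theorem 3.6} {\it If $c_1(M)=0$, there is a diffeomorphism $\varphi:X\to X'$ with the properties stated in Theorem 1.1(2).}

\head{Proof} {\it Step 1: construction.} Let $e:P\to Q^\circ$ be a $C^\infty$ section. Since $(\rho,t)$ is a submersion and $P$ is compact, $\iota e$ extends to a $C^\infty$ section $\epsilon:P\times{\bf D}\to\cV$ of $(\rho,t)$, where ${\bf D}\subset\A^1$ is a small disc about $0$. Put
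$$
{\bf X}=h^{-1}(\epsilon(P\times{\bf D})).
$$
Let $\cK=\ker d(\rho,t)$, a holomorphic subbundle of $T_\cV$. On $X_V=X\times_PV$, the bundle $h^*\cK$ is the relative tangent bundle over $X$, and $dh$ maps it identically to $\cK$. So $X_V\to V$ is transverse to $\epsilon(P\times0)$, and the inverse image is a copy of $X$. By properness, after shrinking ${\bf D}$, the space ${\bf X}$ is a manifold and ${\bf X}\to{\bf D}$ is a proper submersion. Call its fibres $X_t$, and choose a smooth trivialization $\psi_t:X\to X_t$ with $\psi_0={\rm id}$.

Put $\pi_t=\rho h:X_t\to P$. Define ${\bf X}'$, $\psi'_t$ and $\pi'_t$ in the same way. By Proposition 3.3(b), for $t\ne0$ the maps $\pi_t$ and $\pi'_t$ are embeddings with the same image. For a small $t>0$ we put
$$
\varphi=(\pi'_t\psi'_t)^{-1}\pi_t\psi_t.
$$
The families ${\bf X}$ and ${\bf X}'$ coincide outside the compact subsets $Z$ and $Z'$ of their central fibres. Construct the trivializations from connections that agree outside small neighbourhoods of these sets. Then, for small $t$, we have $\varphi=f$ outside the prescribed neighbourhood of $Z$.

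{\it Step 2: the symplectic forms.} Write $\cX_t,\cV_t$ for the fibres over $t$. Extend the inclusion $h^*\cK\subset T_{X_V}$ from $X_0$ to a smooth, complex linear bundle map $\xi:h^*\cK\to T_{\cX/\A^1}$ over ${\bf X}$. Along $\epsilon(P\times t)$, let $\nu:T\cV_t\to\cK$ be the real linear projection whose kernel is the tangent bundle of $\epsilon(P\times t)$. Then $TX_t=\ker(\nu\,dh)$. Uniformly on $X_t$ we have
\begin{equation}\label{est}
\nu\,dh\,\xi={\rm id}+O(|t|),\qquad d\rho\,dh\,\xi=O(|t|).
\end{equation}
So for small $t$ we have $TX_t\cong T\cX_t/\xi(h^*\cK)$. This defines almost complex structures $J_t$ on $X_t$, depending smoothly on $t$, and $J_0$ is the complex structure of $X$.

Let $w\in TX_t$. Then $J_tw=iw-\xi(v)$, where $v$ is determined by $\nu\,dh\,\xi(v)=\nu(i\,dh(w))$. Since $dh(w)=d\epsilon(d\pi_t(w))$, the first estimate in (\ref{est}) gives $|v|\le C|d\pi_t(w)|$. The second then gives
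$$
|d\pi_t(J_tw)-i\,d\pi_t(w)|=|d\rho\,dh\,\xi(v)|\le C'|t|\,|d\pi_t(w)|,
$$
with constants independent of $t$ and $w$. Let $\omega_P$ be the Fubini--Study form. For small $t\ne0$ and $w\ne0$ we obtain
$$
\pi_t^*\omega_P(w,J_tw)\ge(1-C'|t|)\,|d\pi_t(w)|^2>0.
$$
So $\Omega=(\pi_t\psi_t)^*\omega_P$ tames $\psi_t^*J_t$. A fixed K\"ahler form $\omega$ on $X$ also tames it when $t$ is small. Hence the segment from $\omega$ to $\Omega$ consists of symplectic forms.

The same argument joins a fixed K\"ahler form on $X'$ to $\Omega'=(\pi'_t\psi'_t)^*\omega_P$, and $\varphi^*\Omega'=\Omega$. Since the K\"ahler forms on a manifold form a convex set, the assertion follows for all $\omega$ and $\omega'$.

{\it Step 3: the class of the graph.} Pull back the Borel--Moore class of $\cG$ along $\epsilon$, and push it forward to ${\bf X}\times_{\bf D}{\bf X}'\cong X\times X'\times{\bf D}$. Its restrictions over the points of ${\bf D}$ all give the same class in $H_{2d}(X\times X',\Z)$. At our chosen $t\ne0$ this is the class of the graph of $\varphi$, by transversality. At $t=0$ it is the pull-back of $\Gamma$ along $pe={\rm id}_P$, which is $\Gamma$. \qed

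Gromov--Witten invariants are invariant under symplectic deformation, and their symplectic and algebraic versions agree \cite{LT}. So $\varphi$ identifies those of $X$ and $X'$ in all genera and all curve classes.

\section{Isomorphism of Ruan Cohomology}

\subsection{The vanishing theorem}

\head{Theorem 4.1} {\it If $c_1(M)$ is torsion, the quantum corrections of $X$ and of $X'$ vanish.}

\head{Proof} Consider the stack of nonconstant three-pointed stable maps of genus zero to the fibres of $\cX\to\A^1$. As $\cV$ is quasi-affine, these maps are contracted by $h$. So the stack lies set-theoretically over $t=0$, and the Gysin pull-back to $t=0$ of its relative virtual class is zero. By deformation invariance \cite{BF}, this pull-back is the virtual class for $X_V$.

The stack for $X_V$ is the disjoint union of the stacks $\overline{\cM}_{0,3}(X,\beta)\times_PV$, over the exceptional classes $\beta$. The relative tangent bundle of $X_V\to X$ is trivial on each curve, so it has no $H^1$ in genus zero. Hence the virtual class for $X_V$ is the flat pull-back of that for $X$. It follows that
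$$
{\rm ev}_*[\overline{\cM}_{0,3}(X,\beta)]^{vir}\in H_*(X\times_PX\times_PX,\Q)
$$
pulls back to zero over $V$, and so over $Q^\circ$. By Lemma 3.4(1) it is zero. The same argument applies to $\cX'$. \qed

Theorems 3.5 and 4.1 give the following.

\head{Corollary 4.2} {\it If $c_1(M)$ is torsion, $\Gamma$ induces an isomorphism $RH^*(X,\C)\cong RH^*(X',\C)$. Thus the cohomological minimal model conjecture holds for these flops.}

\subsection{The converse}

\head{Theorem 4.3} {\it If the quantum corrections of $X$ vanish, then $c_1(M)$ is torsion.}

\head{Proof} Let $S_1$ be an irreducible component of $S$, of dimension $s>0$. We shall express the degrees of $M$ on $S_1$ as Gromov--Witten invariants.

For $b\ge1$, let $\cM_b$ be the stack of two-pointed stable maps of genus zero and $L$-degree $b$ that are contracted by $\pi$. It is a finite union of stacks $\overline{\cM}_{0,2}(X,\beta)$, has virtual dimension $d-1$, and is proper over $S$. The set $Z$ is covered by contracted rational curves \cite{Kaw}. So there is a least $b$ such that the image of $\cM=\cM_b$ contains $S_1$.

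{\it Step 1: the virtual class is divisible by $c_1(M)$.} Choose a global resolution of the obstruction theory. Then $[\cM]^{vir}$ is the intersection of a cone ${\mathfrak C}$ of pure dimension with the zero section in a vector bundle $E$, which surjects onto the obstruction sheaf. Over $Y_j$, the form $\sigma_j$ defines a cosection $c_j:E\to\cO$. At a stable map $g:C\to X$ it is induced by
$$
H^1(C,g^*T_X)\stackrel{\sigma_j}{\longrightarrow}H^1(C,\omega_C)=\C.
$$
Kiem and Li \cite[\S\S4, 6]{KL} prove that, for an algebraic 2-form, this map descends to the obstruction sheaf and vanishes on the support of ${\mathfrak C}$. The same follows for $c_j$, since along any one fibre of $\pi$ the form $\sigma_j$ agrees with an algebraic form defined near that fibre.

Take a partition of unity $\chi_j$ on $S$, and put $c=\sum\chi_jm_jc_j:E\to M$. This continuous map vanishes on ${\mathfrak C}$. It is surjective, because (\ref{def}) gives $c(g^*\kappa_i)=b\,m_i$. So ${\mathfrak C}$ lies in the topological subbundle $E'=\ker c$. The Thom class of $E$ restricts on $E'$ to $c_1(M)$ times the Thom class of $E'$. Therefore
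\begin{equation}\label{red}
[\cM]^{vir}=c_1(M)\cap[\cM]^{red},
\end{equation}
where $[\cM]^{red}\in H_{2d}(\cM,\Q)$ is the intersection of ${\mathfrak C}$ with the zero section of $E'$.

Over $Y_j$, the segment from $c$ to $m_jc_j$ consists of surjections that vanish on ${\mathfrak C}$. So there $[\cM]^{red}$ can be computed in the holomorphic bundle $\ker c_j$. Hence every component of $\cM$ has dimension at least $d$. Where $\cM$ has dimension $d$ the intersection is proper, and $[\cM]^{red}$ is a positive combination of the components.

{\it Step 2: the class $[\cM]^{red}$ over a general point of $S_1$.} Remove from $S_1$ the other components of $S$, the images of the $\cM_{b'}$ with $b'<b$, and the images of the components of $\cM$ that do not dominate $S_1$. Over the remaining dense open set, each stable map has one non-contracted component, which is mapped birationally onto a rational curve of least degree in its fibre. By bend and break, only finitely many such curves pass through two distinct points. So over this open set ${\rm ev}:\cM\to X\times_YX$ is generically finite on every component. By Lemma 3.1 these components have dimension exactly $d$, and the general fibre of $\pi$ over $S_1$ has dimension $n=(d-s)/2$.

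Let $F_1,\dots,F_k$ be the $n$-dimensional components of such a fibre. By Step 1, the fibre of ${\rm ev}_*[\cM]^{red}$ over the same point is
$$
\sum r_{ij}[F_i\times F_j],\qquad r_{ij}\ge0,\qquad r:=\sum r_{ij}>0.
$$

{\it Step 3: an invariant that detects $M$.} The inverse image in $X$ of a general linear subspace of codimension $s$ in $P$ is a projective $2n$-fold, and it is semismall over its image. By the Hodge index theorem for semismall maps \cite[Theorem 2.4.1]{dCM}, the intersection matrix $(F_i\cdot F_j)$ on this manifold is definite. So there is a unique rational combination $F$ of the $F_i$ with $F\cdot F_j=1$ for all $j$. By uniqueness $F$ is invariant under monodromy. It is therefore the general fibre of a rational cycle $\zeta$ of dimension $s+n$ on $\pi^{-1}(S_1)$, and $\zeta\cdot F_j=1$ in $X$.

The refined intersection of $\zeta\times\zeta$ with ${\rm ev}_*[\cM]^{red}$ in $X\times X$ is a homology class of degree $2s$ on $\pi^{-1}(S_1)\times_{S_1}\pi^{-1}(S_1)$. Its push-forward to $S_1$ is a multiple of $[S_1]$. Cutting with the linear subspace shows that the multiple is $\sum r_{ij}(\zeta\cdot F_i)(\zeta\cdot F_j)=r$. For $\gamma\in H^{2s-2}(S_1,\Q)$, regard $\zeta$ and $\pi^*\gamma\cap\zeta$ as cohomology classes on $X$ by Poincar\'e duality. By (\ref{red}) and the divisor equation,
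$$
\sum_{\beta\ {\rm exceptional},\ L\cdot\beta=b}\Psi^X_\beta(\pi^*\gamma\cap\zeta,\ \zeta,\ c_1(L))=b\,r\int_{S_1}\gamma\,c_1(M).
$$

The left side is zero by hypothesis. So, for an ample class $H$ on $S_1$, we have $c_1(M)H^{s-1}=0$, and also $c_1(M)^2H^{s-2}=0$ if $s\ge2$. By the Hodge index theorem \cite[\S7]{Kl}, $M$ is numerically trivial on $S_1$. As $S_1$ was arbitrary, $M$ is numerically trivial on $S$. Hence a power of $M$ is algebraically equivalent to $\cO_S$ \cite[\S4]{Kl}, and $c_1(M)$ is torsion. \qed

\head{Remark 4.4} Suppose that some symplectic deformation equivalence between $X$ and $X'$ acts on $H^2$ as $f$ does. It takes every exceptional class to a class of negative degree on an ample divisor of $X'$, so the quantum corrections vanish. Hence there is no such equivalence unless $c_1(M)$ is torsion.

\section{Holomorphic Symplectic Neighbourhoods}

To prove Theorem 1.2 we must know that the intermediate models are smooth. For compact symplectic varieties this is due to Namikawa \cite{N1}. Versions over an affine base are in \cite{Kal} and, with a $\C^*$-action, in \cite{N2}. We follow the method of the last two papers, but give a proof because our form is defined only on an analytic neighbourhood.

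\head{Proposition 5.1} {\it Let $X\to Y\leftarrow X'$ be as in the definition of a flop, except that $X'$ is only assumed to be normal and projective, the transform of $L$ being a line bundle. If $X$ has a holomorphic symplectic form $\sigma$ near $Z$, then $X'$ is smooth.}

\head{Proof} Fix $y\in S$ and a small Stein neighbourhood $Y_0$ of $y$. Let $U,U'$ be its inverse images and $U^\circ=Y_0\setminus S$ their common open subset. The varieties $X'$ and $Y$ are terminal, so they have rational singularities. Hence $H^i(U,\cO)=H^i(U',\cO)=0$ for $i>0$. Also $H^1(U^\circ,\cO)=0$, since $Y$ is Cohen--Macaulay and $S$ has codimension at least three. The Poisson bracket of $\sigma$ extends from $U^\circ$ to $U'$ by normality.

{\it Step 1: twistor deformations.} Make $t\cO[[t]]$ into a sheaf of groups by the Campbell--Hausdorff formula for this bracket. It acts on $\cO[[t]]$ by the ring automorphisms $\exp\{\gamma,\cdot\}$. The constants $t\C[[t]]$ are central and act trivially. On a fine Stein cover of $U$ or $U'$, choose logarithms $l_{ab}$ of the transition functions of $L$. We look for sections $\gamma_{ab}$ with
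\begin{equation}\label{tw}
\gamma_{ab}\equiv t\,l_{ab}\pmod{t^2},\qquad\gamma_{ab}\gamma_{bc}\gamma_{ac}^{-1}=t\,(l_{ab}+l_{bc}-l_{ac}).
\end{equation}
If (\ref{tw}) holds modulo $t^n$, $n\ge2$, then the coefficient of $t^n$ in the error is a 2-cocycle of $\cO$. As $H^2(\cO)=0$, solutions exist on $U$ and on $U'$. Gluing by them gives compatible, locally trivial deformations $U^{(n)}$ and $U'^{(n)}$ over $\C[t]/(t^{n+1})$. The Kodaira--Spencer class $\kappa$ of $U^{(1)}$ is given by the Hamiltonian vector fields of the $l_{ab}$. So $\kappa\hook\sigma$ is a nonzero constant multiple of $c_1(L)$.

A change of the frames of $L$, or of the logarithms, changes a solution by a coboundary and by constants. So, after refining the covers, we may compare the two solutions on $U^\circ$ with the same $l_{ab}$. If they agree modulo $t^n$, the coefficient of $t^n$ in their difference is a 1-cocycle of $\cO$. As $H^1(U^\circ,\cO)=0$, the two systems of deformations are isomorphic on $U^\circ$.

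{\it Step 2: algebraization.} Since $R^1\pi_*\cO=0$, the direct image of $\cO_{U^{(n)}}$ is a flat deformation of $\cO_{Y_0}$. By normality and induction on $n$, it equals the direct image from $U^\circ$. The same holds for $U'^{(n)}$, so both lie over the same deformation of $Y_0$. Let $R$ be the inverse limit of the completed local rings of these deformations at $y$. It is a complete Noetherian local ring, flat over $\C[[t]]$, with $R/tR=\hat\cO_{Y,y}$.

The relatively ample line bundles lift, since $H^2(\cO)=0$. So GAGA and Grothendieck's existence theorem turn the completions along the fibres over $y$ into projective $R$-schemes $\cX$ and $\cX'$. Their fibres over $t=0$ are the base changes of $X$ and $X'$ to $\hat\cO_{Y,y}$. By local triviality, their completed local rings at closed points are $\hat\cO_{X,x}[[t]]$ and $\hat\cO_{X',x'}[[t]]$. Hence $\cX$ is regular and $\cX'$ is normal. By Nakayama's lemma both have $R$ as their ring of global functions. So both are birational over $\Spec R$, and isomorphic to it wherever their fibres are finite.

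{\it Step 3: smoothness.} By Lemma 3.2, applied to a multiple of $\sigma$, we have $\cX[1/t]=\Spec R[1/t]$. So $R[1/t]$ is regular. The exceptional locus of $\cX'\to\Spec R$ contains no divisor: a divisor would meet $t=0$ in dimension at least $d-1$, whereas $\pi'$ is small. By purity of the exceptional locus over a regular base, $\cX'[1/t]=\Spec R[1/t]$.

By excellence, $\hat\cO_{X',x'}[[t]][1/t]$ is then regular for every $x'$ over $y$. Its localization at the prime generated by ${\mathfrak m}_{x'}$ is faithfully flat over $\hat\cO_{X',x'}$. So $\hat\cO_{X',x'}$ is regular. \qed

\head{Proof of Theorem 1.2} Let $A$ be an ample divisor on $X$ and $H$ an effective very ample divisor on $X'$. We use the same letters for their transforms. Choose a rational $\varepsilon>0$ such that $(X,\varepsilon H)$ is klt, and $s_*>0$ such that $A+sH$ is ample on $X'$ for all $s\ge s_*$.

Starting with $X_0=X$ and $s_0=0$, we construct projective manifolds $X_i$ and numbers $s_i$ with the following properties. The manifold $X_i$ contains $X\setminus Z$, with complement $Z_i$ of codimension at least two, and is holomorphic symplectic near $Z_i$. The pair $(X_i,\varepsilon H)$ is klt. Finally, $A+sH$ is ample on $X_i$ for $s$ slightly larger than $s_i$.

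Given $X_i$, let $s_{i+1}>s_i$ be the supremum of the $s$ for which $A+sH$ is nef. If $s_{i+1}>s_*$, then some $A+sH$ is ample on both $X_i$ and $X'$. In that case $X_i=X'$, and we stop.

Otherwise put $D=A+s_{i+1}H$, and write $D=B+\delta H$ with $B$ ample and $\delta>0$. Let $K=K_{X_i}$. For large $c$, the class
$$
cD-K=(cB-K)+c\delta H
$$
is nef. Indeed, $K$ has degree zero on curves in $Z_i$, and $H$ has nonnegative degree on all other curves, since its base locus lies in $Z_i$. So on the nonzero classes of the face $D^\perp\cap\overline{NE}(X_i)$ we have $K\le0$ and $H<0$. This face is nonzero, as $D$ is not ample. By the cone theorem \cite[3.7]{KM}, it is spanned by curves $C$ with $0<-(K+\varepsilon H)\cdot C\le2d$, and it has a contraction $\pi:X_i\to Y$.

All contracted curves lie in $Z_i$, so $K$ vanishes on the face. Therefore $s_{i+1}=(A\cdot C)/(-H\cdot C)$ is a rational number with denominator at most $2d/\varepsilon$. Moreover $\pi$ is small, $K_Y$ is Cartier, $-H$ is $\pi$-ample, and $D$ is the pull-back of an ample class.

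By \cite{BCHM}, there is a small modification $X_{i+1}\to Y$ on which $H$ is $\Q$-Cartier and relatively ample. The pair $(X_{i+1},\varepsilon H)$ is klt \cite[3.38]{KM}, and $A+sH$ is ample on $X_{i+1}$ for $s$ slightly larger than $s_{i+1}$. By Proposition 5.1, with $L$ a multiple of $-H$, the variety $X_{i+1}$ is smooth. The symplectic form extends across $Z_{i+1}$ by Hartogs' theorem, and it remains nondegenerate because its top power has no divisor of zeros. By Example 2.3, $X_i\dashrightarrow X_{i+1}$ is an untwisted flop of Mukai type.

As long as the process continues, the $s_i$ increase strictly, are at most $s_*$, and have bounded denominators. So it stops. The remaining assertions follow from Theorem 1.1. \qed

\head{Remark 5.2} The flops of \cite{HZ} are defined by blowing up and down, with no mention of $Y$. There $Z=\PP^n$ has negative normal bundle, so it has an analytic contraction by Grauert's criterion. The argument of Example 2.2 applies to this contraction, and the resulting form $d\theta$ is symplectic near $Z$. The process above then stops after one step. So these are untwisted flops of Mukai type, and Theorem 1.1 contains the main theorem of \cite{HZ}.

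\end{document}
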